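\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\otimesL}{\otimes^{\mathbb{L}}}
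\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Parabolic induction, Hecke coinvariants and $S$-arithmetic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tarrach's theorem that the locally analytic parabolic induction of a compactly induced representation is the module of derived Hecke coinvariants of a compact induction. A section of $G \to G/P$ turns the theorem into an elementary statement about cosets in $P$, so that Bruhat--Tits theory and regular sequences are not needed. We then deduce his finiteness theorem for $S$-arithmetic cohomology and his description of its cuspidal part.
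\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. In \cite{Tar}, Tarrach realises classical and $p$-adic automorphic forms in the (co)homology of $S$-arithmetic groups with coefficients in parabolically induced representations. His results rest on one local theorem, which recovers a parabolic induction from a compact induction and its Hecke operators. Its proof takes up most of Sections 2--4 of that article.

Our purpose is to give a short and elementary proof of this local theorem in its full generality. We also derive from it the global theorem with which \cite{Tar} opens. No result of \cite{Tar} is used in the proofs. We do not revisit the applications made there to classicality and eigenvarieties.

\subsection{The global theorem}

Let $\Gbf$ be a connected reductive group over a number field $F$, let $S$ be a finite set of finite places, and let $K^S \subseteq \Gbf(\A_F^{S,\infty})$ be a neat compact open subgroup. For $v \in S$, choose a parabolic subgroup $P_v = M_v N_v$ of $G_v = \Gbf(F_v)$, with opposite $M_v \Nb_v$. Write $G, P, M, N, \Nb$ for the products over $S$.

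\begin{theorem}[{\cite[Theorem 1.1]{Tar}}]\label{thm:global}
For $v \in S$, let $\omega_v$ be an irreducible supercuspidal complex representation of $M_v$, compactly induced from a finite-dimensional smooth representation of an open subgroup that is compact modulo the centre. Put $V = \bigotimes_v \omega_v$, and let $W$ be an irreducible algebraic representation of $\Gbf(F \otimes_\Q \C)$. Then
$$
  H^*\big(K^S, (W \otimes \Ind_P^G V)'\big)
$$
is finite-dimensional, and is the direct sum of a cuspidal and an Eisenstein part. The cuspidal part is a sum of contributions of cuspidal automorphic representations $\pi$, and $\pi$ contributes exactly when
\begin{enumerate}
  \item $(\pi^{S\infty})^{K^S} \neq 0$,
  \item $\pi_\infty$ is cohomological of weight $W$,
  \item $\omega_v \otimes \delta_{P_v}^{-1}$ embeds in the Jacquet module $(\pi_v)_{\Nb_v}$ for each $v \in S$.
\end{enumerate}
\end{theorem}

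Theorem \ref{thm:global precise} computes each contribution.

\subsection{The local theorem}

Let $\Sigma \subseteq S$ be a set of places above $p$. Induction is now taken to be locally analytic at $\Sigma$ and smooth elsewhere. Let $J = \Nb_0 M_0 N_0$ be a compact open subgroup of $G$ with an Iwahori decomposition. Let $\Mcal \subseteq M$ contain the split centre of $M$, and contain $M_0$ as a normal subgroup with abelian quotient. Let $\sigma$ be a locally $\Sigma$-analytic representation of $\Mcal$ on a finitely generated module over a Noetherian Banach $\Q_p$-algebra $R$. Set
$$
  V = \cInd_{\Mcal}^M \sigma, \qquad \Acal = \Ind_{J \cap P}^J \sigma .
$$
The contracting elements $\mu$ of $\Mcal$ give operators $U_\mu$ on $\cInd_J^G \Acal$, through a commutative Hecke algebra $\Hcal$. We write $R(1)$ for $R$ with every $U_\mu$ acting as the identity.

\begin{theorem}[{\cite[Theorem 1.5 and \S 4.3]{Tar}}]\label{thm:local}
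Let $\Bcal$ be $\Acal$, or a submodule of $s$-analytic functions as in \cite{Tar}, or any other large submodule of $\Acal$ (Definition \ref{def:large}). Let $G_0$ be a group and $W$ an $R$-flat $R[G_0 \times G]$-module. Then the natural map is an isomorphism
$$
  R(1) \otimesL_{\Hcal} \cInd_J^G (W \otimes_R \Bcal) \simto W \otimes_R \Ind_P^G V
$$
in the derived category of $\Hcal[G_0 \times G]$-modules. If $\Sigma$ is empty, the same holds for any commutative ring $R$ and any smooth $\sigma$.
\end{theorem}

\subsection{Relation to previous work}

Theorem \ref{thm:local} originates with Kohlhaase--Schraen \cite[\S 2]{KS}, who treated principal series of split adjoint groups. Tarrach extended their method to the generality above, and Strauch--Wu \cite[\S 2]{SW} also follow it. In that method one proves separately that the natural map is onto, that its kernel is spanned by the images of the $U_\mu - 1$, and that the higher Tor groups vanish. The last two steps analyse the double cosets $K \backslash G / J$ for a special maximal compact subgroup $K$, and the last one uses them to build a grading and a regular sequence. In \cite{Tar} it also needs the subdivision of a cone into smooth cones, in order to reduce to a polynomial algebra. Our proof has none of these steps.

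The tools that we do use are known. Inverting a contracting Hecke operator, so as to compare a compact induction with the parabolic induction of $\cInd_{M_0}^M \sigma$, is an idea of Herzig \cite{Her} and Henniart--Vign\'eras \cite{HV} for smooth mod $p$ representations. It has antecedents in the theory of types \cite{BK, Dat}, and localisation is also used in \cite{KS, Tar}. Restricting an induced representation to a section of $G \to G/P$ is standard, as is the fact that a contracting operator improves analyticity. Lemma \ref{lem:jacquet} is the classical argument of Jacquet and Casselman \cite[\S\S 3.3, 4.1]{Cas}. What we add is the observation that one section trivialises the compact induction, its Hecke operators and the parabolic induction simultaneously.

\subsection{Methods}

Put $P_0 = J \cap P$. By induction in stages, $\cInd_J^G \Acal$ consists of the compactly supported $P_0$-equivariant analytic functions $G \to \sigma$. Write $G = X \times P$ with $X$ compact, and let $C$ be the module of analytic functions $X \to \sigma$. Then the natural map $\cInd_J^G \Acal \to \Ind_P^G V$ becomes the projection
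$$
  R[P] \otimes_{R[P_0]} C \longrightarrow R[P] \otimes_{R[M_0 N]} C \longrightarrow R[P] \otimes_{R[\Mcal N]} C .
$$
The operator $U_\mu$, defined as a sum over cosets, becomes the single term
$$
  q \otimes c \longmapsto q\mu \otimes \mu^{-1} c .
$$
Every element of the kernel of the first arrow is killed by some $U_\mu$, because every element of $N$ can be contracted into $N_0$. The middle module is induced from the trivial subgroup of $\Mcal / M_0$, and the second arrow is the passage to its coinvariants. These two remarks prove the theorem.

\subsection{Organisation of the article}

Section \ref{sec:groups} fixes the group-theoretic data, and Section \ref{sec:tor} carries out the computation in $P$ just described. Theorem \ref{thm:local} is proved in Section \ref{sec:local}, and Theorem \ref{thm:global} in Section \ref{sec:global}.

\subsection{Notation}

Coefficient rings are commutative. For $B$ open in $B_1$, we put $\cInd_B^{B_1} C = R[B_1] \otimes_{R[B]} C$ and $[g,c] = g \otimes c$. Parabolic inductions and Jacquet modules are unnormalised. A prime on a vector space denotes its algebraic dual.

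\section{Subgroups of $p$-adic reductive groups}\label{sec:groups}

This section and the next two are local. Thus $S$ is any finite set, and for $v \in S$ we have a finite extension $F_v$ of some $\Q_{\ell_v}$ and the group $G_v$ of points of a connected reductive group over $F_v$. The groups $G, P, M, N, \Nb$ are as in the introduction. Let $A \subseteq M$ be the product of the maximal split central tori of the $M_v$, and let $\delta_P(m) = \prod_v |\det(\Ad(m_v) \mid \Lie N_v)|_v$.

\subsection{A section and a contracting element}

The quotient $G_v / P_v$ is compact, and multiplication $\Nb_v \times P_v \to G_v$ is an open embedding of analytic manifolds. Cover $G_v/P_v$ by finitely many translates of the image of a compact open subset of $\Nb_v$, and make the cover disjoint. This gives a compact submanifold $X_v \subseteq G_v$ such that multiplication $X_v \times P_v \to G_v$ is an analytic isomorphism. With $X = \prod_v X_v$, we have
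\begin{equation}\label{eq:section}
  X \times P \simto G .
\end{equation}

Choose central cocharacters $\lambda_v$ of $M_v$ with positive weights on $\Lie N_v$ and negative weights on $\Lie \Nb_v$. Put $a = (\lambda_v(\ell_v)^{-1})_v \in A$. As $k \to \infty$, the operator $\Ad(a)^k$ tends to $0$ on $\Lie \Nb_v$, and $\Ad(a)^{-k}$ tends to $0$ on $\Lie N_v$. The exponential map of a unipotent group is an isomorphism of varieties, so
\begin{equation}\label{eq:contract}
  a^k y a^{-k} \to 1 \quad (y \in \Nb), \qquad a^{-k} n a^k \to 1 \quad (n \in N),
\end{equation}
uniformly on compact sets.

\subsection{The Hecke algebra}\label{subsec:hecke}

We fix the following data.
\begin{itemize}
  \item A compact open subgroup $J \subseteq G$ such that $J = \Nb_0 M_0 N_0$, where the factors are the intersections of $J$ with $\Nb$, $M$ and $N$. We put $P_0 = M_0 N_0 = J \cap P$.
  \item A subgroup $\Mcal \subseteq M$ that contains $A M_0$ and normalises $M_0$, such that $\Lambda = \Mcal / M_0$ is abelian.
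\end{itemize}
In \cite{Tar}, $J$ is the fixer of a facet in the building, chosen so as to have such a decomposition (cf.\ \cite[Theorem 2.1]{Mor}). The properties just listed are needed there to set up the commutative Hecke action, and they are all that we assume.

Consider the monoid
$$
  \Mcal^- = \{ \mu \in \Mcal : \mu \Nb_0 \mu^{-1} \subseteq \Nb_0, \ \mu^{-1} N_0 \mu \subseteq N_0 \} .
$$
By \eqref{eq:contract}, each $\mu \in \Mcal$ satisfies $a^k \mu \in \Mcal^-$ for all large $k$. After replacing $a$ by a power, we have $a \in \Mcal^-$. For a ring $R$, let $\Hcal$ be the span of the characteristic functions $U_\mu = [J \mu J]$, $\mu \in \Mcal^-$, in the Hecke algebra of $(G,J)$ over $R$.

\begin{lemma}\label{lem:hecke}
The map $\mu \mapsto U_\mu$ identifies $R[\Mcal^-/M_0]$ with $\Hcal$, and $\Hcal[U_a^{-1}] = R[\Lambda]$.
\end{lemma}
\begin{proof}
For $\mu \in \Mcal^-$ we have $\mu^{-1} P_0 \mu \subseteq P_0$, whence
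\begin{equation}\label{eq:double coset}
  J \mu J = \Nb_0 \mu J = \Nb_0 \mu P_0 = \coprod_{x \in \Nb_0 / \mu \Nb_0 \mu^{-1}} x \mu J .
\end{equation}
Therefore $J \mu J \cap M = \mu M_0$, and $J \mu J \nu J = J \mu \Nb_0 \nu J = J \mu \nu J$ for $\nu \in \Mcal^-$. The number of cosets in \eqref{eq:double coset} is $\delta_P(\mu)$, which is multiplicative in $\mu$, so $U_\mu U_\nu = U_{\mu\nu}$. The last assertion holds because $\Mcal = \bigcup_k a^{-k} \Mcal^-$.
\end{proof}

Fix a resolution $Q_\bullet \to R(1)$ by free $\Hcal$-modules. We compute $R(1) \otimesL_\Hcal D$ as $Q_\bullet \otimes_\Hcal D$. A group that acts $\Hcal$-linearly on $D$ then acts on this complex.

\section{A computation of Tor}\label{sec:tor}

In this section $R$ is any ring, and modules carry no topology. We call an $\Hcal$-module \emph{torsion} if each of its elements is killed by a power of $U_a$.

\begin{lemma}\label{lem:torsion}
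If $D_1 \to D_2$ has torsion kernel and cokernel, then $Q_\bullet \otimes_\Hcal D_1 \to Q_\bullet \otimes_\Hcal D_2$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
On a torsion module $T$, the element $1 - U_a$ has the inverse $\sum_{k \geq 0} U_a^k$. It is zero on $R(1)$, so $\Tor_*^\Hcal(R(1), T) = 0$. Apply this to the kernel and the cokernel.
\end{proof}

Let $C$ be an $R[\Mcal]$-module, and let $N$ act trivially on it. For $B$ equal to $P_0$, $M_0 N$ or $\Mcal N$, put $D_B = \cInd_B^P C$. For $\mu \in \Mcal^-$ we have $\mu^{-1} B \mu \subseteq B$, so the formula
\begin{equation}\label{eq:monomial}
  U_\mu [q, c] = [q\mu, \mu^{-1} c]
\end{equation}
defines an endomorphism of $D_B$. It is multiplicative in $\mu$ and trivial for $\mu \in M_0$, so it makes $D_B$ an $\Hcal$-module. The projections
$$
  D_{P_0} \longrightarrow D_{M_0 N} \longrightarrow D_{\Mcal N}, \qquad [q,c] \longmapsto [q,c],
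$$
are $\Hcal$-linear, and each $U_\mu$ is the identity on $D_{\Mcal N}$.

\begin{proposition}\label{prop:tor}
The projection induces a quasi-isomorphism $Q_\bullet \otimes_\Hcal D_{P_0} \to D_{\Mcal N}$.
\end{proposition}
\begin{proof}
The map $D_{P_0} \to D_{M_0 N}$ is onto, and its kernel is spanned by the elements $[qn, c] - [q, c]$ with $n \in N$. As soon as $a^{-k} n a^k \in N_0$, we have
$$
  U_a^k [qn, c] = [q a^k \cdot a^{-k} n a^k, a^{-k} c] = U_a^k [q, c] .
$$
So the kernel is torsion, and Lemma \ref{lem:torsion} allows us to replace $D_{P_0}$ by $D_{M_0 N}$.

Since $\Mcal$ normalises $M_0 N$, formula \eqref{eq:monomial} defines an action of the whole group $\Lambda$ on $D_{M_0 N}$. Choose representatives $m_i$ for $M / \Mcal$, and put $D^\circ = \bigoplus_i [m_i, C] \subseteq D_{M_0 N}$. The elements $m_i \mu$, with $\mu$ running over $\Lambda$, represent $P / M_0 N$, and $U_\mu$ maps $[m_i, C]$ bijectively onto $[m_i \mu, C]$. Hence
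$$
  D_{M_0 N} \simeq R[\Lambda] \otimes_R D^\circ, \qquad D_{\Mcal N} \simeq D^\circ ,
$$
and the projection is given by the augmentation $R[\Lambda] \to R$. Localisation is exact, so $Q_\bullet \otimes_\Hcal R[\Lambda] \to R$ is a resolution of $R$ by free $R$-modules. It is therefore an $R$-linear homotopy equivalence, and remains one after tensoring with $D^\circ$.
\end{proof}

\section{The induced representations}\label{sec:local}

We now show that Theorem \ref{thm:local} reduces to Proposition \ref{prop:tor} for a suitable $C$.

\subsection{Definitions}

Let $\Sigma \subseteq S$ satisfy $\ell_v = p$ for all $v \in \Sigma$. A function from $G$ to a $\Q_p$-Banach space is \emph{locally $\Sigma$-analytic}, or simply \emph{analytic}, if near each point it is independent of the components outside $\Sigma$ and is a convergent power series in $\Q_p$-coordinates for the components in $\Sigma$. The same definition applies on $X$, $P$, $\Nb$ and so on. We work in one of two cases.
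\begin{enumerate}
  \item[(a)] $R$ is a Noetherian Banach $\Q_p$-algebra, and $\sigma$ is a finitely generated $R$-module with an $R$-linear action of $\Mcal$ whose orbit maps are analytic.
  \item[(b)] $\Sigma$ is empty, $R$ is any ring, and $\sigma$ is a smooth $R[\Mcal]$-module. Here ``analytic'' means ``locally constant''.
\end{enumerate}
We let $N$ act trivially on $\sigma$ and on $V = \cInd_\Mcal^M \sigma = \cInd_{\Mcal N}^P \sigma$. A function with values in $V$ is analytic if it is locally an analytic function into a finite sum of the summands $[q, \sigma]$. In case (a) this is the usual notion, since a continuous linear map from a Banach space to a locally convex direct sum lands in a finite subsum.

If $c$ is an analytic $\sigma$-valued function, then so is $(x,b) \mapsto b^{-1} c(x)$ for $b \in \Mcal N$. In case (a), one sees this by writing $c$ locally as $\sum_i c_i e_i$, where the $e_i$ generate $\sigma$ and the $c_i$ are analytic and $R$-valued. Since $\Mcal N$ is open in $P$, the same statement follows for $V$ and $P$. We use this whenever we extend a function by equivariance.

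The module $\Ind_P^G V$ consists of the analytic $f \colon G \to V$ with $f(gq) = q^{-1} f(g)$ for $q \in P$, and $G$ acts on it by left translation. The $J$-module $\Acal = \Ind_{P_0}^J \sigma$ is defined in the same way. Restriction identifies $\Acal$ with the analytic functions $\Nb_0 \to \sigma$. For $\mu \in \Mcal^-$ and $\xi \in \Acal$, define $\psi_\mu \xi \in \Acal$ by
$$
  (\psi_\mu \xi)(y) = \mu^{-1} \xi(\mu y \mu^{-1}) \qquad (y \in \Nb_0).
$$
This is the action of $\mu^{-1}$ in \cite[\S 4.2]{Tar}. The Hecke operators on $\cInd_J^G \Acal$ are
\begin{equation}\label{eq:U}
  U_\mu [g, \xi] = \sum_{x \in \Nb_0 / \mu \Nb_0 \mu^{-1}} [g x \mu, \psi_\mu(x^{-1} \xi)] .
\end{equation}
Proposition \ref{prop:model} will show in passing that this formula defines an action of $\Hcal$ commuting with $G$.

The natural map of Theorem \ref{thm:local} comes from the $G$-equivariant map
$$
  \varphi \colon \cInd_J^G \Acal \longrightarrow \Ind_P^G V
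$$
for which $\varphi[1,\xi]$ vanishes outside $JP = \Nb_0 P$ and has the value $[1, \xi(j)]$ at $j \in J$.

\subsection{Reduction to the parabolic subgroup}

Let $I$ be the module of compactly supported analytic functions $f \colon G \to \sigma$ with $f(gb) = b^{-1} f(g)$ for $b \in P_0$. Decomposing $G$ into cosets of $J$ gives
$$
  \cInd_J^G \Acal = I ,
$$
where $[1, \xi]$ is the extension of $\xi$ by zero. For $f \in I$ and $\mu \in \Mcal^-$, put
$$
  (T_\mu f)(g) = \sum_{n \in N_0 / \mu^{-1} N_0 \mu} \mu^{-1} f(g n \mu^{-1}),
  \qquad
  (\tau f)(g) = \sum_{q \in P / P_0} [q, f(gq)] \in V .
$$
Both sums are finite and independent of the representatives. We have $T_\mu f \in I$, because $M_0$ normalises both $N_0$ and $\mu^{-1} N_0 \mu$, and we have $(\tau f)(gq) = q^{-1} (\tau f)(g)$ for $q \in P$. Both operations commute with left translation.

\begin{lemma}\label{lem:support}
Let $Z \subseteq G$ be a subset that injects into $G/P$, and let $f \in I$ vanish outside $Z P_0$. Then $T_\mu f$ vanishes outside $Z \mu P_0$, the function $\tau f$ vanishes outside $ZP$, and
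$$
  (T_\mu f)(z\mu) = \mu^{-1} f(z), \qquad (\tau f)(z) = [1, f(z)] \qquad (z \in Z).
$$
\end{lemma}
\begin{proof}
The statements on supports hold because $Z P_0 \mu N_0 = Z \mu P_0$ and $Z P_0 P = ZP$. For $z \in Z$ and $q \in P$, we have $zq \in Z P_0$ only if $q \in P_0$. Also $\mu n \mu^{-1} \in P_0$ only if $n \in \mu^{-1} N_0 \mu$. So only the identity coset contributes to either sum.
\end{proof}

Let $C$ be the module of analytic functions $X \to \sigma$, with $\Mcal$ acting on the values. Form $D_{P_0}$ and $D_{\Mcal N}$ as in Section \ref{sec:tor}.

\begin{proposition}\label{prop:model}
There are $R$-linear isomorphisms
$$
  D_{P_0} \simeq \cInd_J^G \Acal, \qquad D_{\Mcal N} \simeq \Ind_P^G V ,
$$
under which \eqref{eq:monomial} corresponds to \eqref{eq:U} and the projection corresponds to $\varphi$.
\end{proposition}
\begin{proof}
We first check that $U_\mu = T_\mu$ and $\varphi = \tau$. By translation, it suffices to do so on $[1, \xi]$. By \eqref{eq:double coset}, the right side of \eqref{eq:U} with $g = 1$ vanishes outside $\Nb_0 \mu P_0$. Write $y \in \Nb_0$ as $x \mu z \mu^{-1}$, with $x$ one of the representatives and $z \in \Nb_0$. The value of that right side at $y\mu = x \mu z$ is
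$$
  \psi_\mu(x^{-1} \xi)(z) = \mu^{-1} \xi(y) .
$$
Lemma \ref{lem:support} with $Z = \Nb_0$ now gives both equalities.

By \eqref{eq:section}, $G$ is the disjoint union of the compact open sets $X q P_0$, for $q \in P/P_0$. The elements of $I$ supported in $X q P_0$ are exactly the functions
$$
  f_{q,c} \colon x q b \longmapsto b^{-1} c(x) \qquad (x \in X, \ b \in P_0),
$$
with $c \in C$. As $f_{qb,c} = f_{q,bc}$, the map $[q,c] \mapsto f_{q,c}$ is an isomorphism $D_{P_0} \simeq I$.

Again by \eqref{eq:section}, restriction identifies $\Ind_P^G V$ with the analytic functions $X \to V$. Since $X$ is compact, such a function takes values in finitely many of the summands $[q,\sigma]$. Sending $[q,c]$ to $x \mapsto [q, c(x)]$ is therefore an isomorphism $D_{\Mcal N} \simeq \Ind_P^G V$.

Finally, Lemma \ref{lem:support} with $Z = Xq$ gives
$$
  T_\mu f_{q,c} = f_{q\mu, \mu^{-1} c}, \qquad (\tau f_{q,c})(x) = q \cdot (\tau f_{q,c})(xq) = [q, c(x)] .
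$$
These are the two required compatibilities.
\end{proof}

\subsection{Changing the radius of analyticity}

For $y \in \Nb$, let $\log y_\Sigma$ be the logarithm of its component at $\Sigma$. It lies in the $\Q_p$-vector space $\overline{\mathfrak n}_\Sigma = \bigoplus_{v \in \Sigma} \Lie \Nb_v$. We say that a power series with coefficients in $\sigma$ \emph{converges on} a $\Z_p$-lattice $L \subseteq \overline{\mathfrak n}_\Sigma$ if its coefficients, in the coordinates given by a basis of $L$, tend to zero. If $\Sigma$ is empty, such a series is just an element of $\sigma$.

\begin{definition}\label{def:large}
Let $\Bcal \subseteq \Acal$ be a submodule stable under $J$ and the $\psi_\mu$. We call it \emph{large} if, for some lattice $L$ containing $\log y_\Sigma$ for all $y \in \Nb_0$, it contains every function $y \mapsto \Phi(\log y_\Sigma)$ with $\Phi$ convergent on $L$.
\end{definition}

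The stability condition is what makes $\cInd_J^G \Bcal$ and its Hecke action meaningful.

\begin{example}
The module $\Acal$ is large. So are the stable submodules of $s$-analytic functions to which the theorem of \cite[\S 4.3]{Tar} refers. These consist of the functions that, on each of finitely many cosets in $\Nb_0$, are independent of the components outside $\Sigma$ and come from a rigid function on a prescribed affinoid subspace of $\prod_{v \in \Sigma} \Res_{F_v/\Q_p} \Nb_v$. Under the logarithm, these finitely many affinoids lie in one closed polydisc, and we take $L$ to be its lattice of $\Q_p$-points.
\end{example}

\begin{lemma}\label{lem:large}
If $\Bcal$ is large, then $\cInd_J^G \Acal / \cInd_J^G \Bcal$ is torsion.
\end{lemma}
\begin{proof}
Let $\xi \in \Acal$. The function $(x,z) \mapsto \xi(xz)$ is analytic on $\Nb_0 \times \Nb_0$. Cover the compact set $\Nb_0 \times \{1\}$ by finitely many product charts on which this function is a single power series, using $\log z_\Sigma$ as the second coordinate. We obtain a lattice $L_1$ and a neighbourhood $O$ of $1$ in $\Nb_0$, both independent of $x \in \Nb_0$, such that
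$$
  \xi(xz) = \Phi_x(\log z_\Sigma) \qquad (z \in O)
$$
with $\Phi_x$ convergent on $L_1$. Choose $k$ so that $a^k \Nb_0 a^{-k} \subseteq O$ and $\Ad(a)^k L \subseteq L_1$. Then for all $x, y \in \Nb_0$,
$$
  \psi_{a^k}(x^{-1} \xi)(y) = a^{-k} \Phi_x\big(\Ad(a)^k \log y_\Sigma\big),
$$
and $\Phi_x \circ \Ad(a)^k$ converges on $L$. By \eqref{eq:U}, $U_a^k [g, \xi] = U_{a^k}[g,\xi]$ lies in $\cInd_J^G \Bcal$.
\end{proof}

\subsection{The quasi-isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Consider the maps of complexes of $\Hcal[G]$-modules
$$
  Q_\bullet \otimes_\Hcal \cInd_J^G \Bcal \longrightarrow Q_\bullet \otimes_\Hcal \cInd_J^G \Acal \xrightarrow{\ \varphi\ } \Ind_P^G V .
$$
The first is a quasi-isomorphism by Lemmas \ref{lem:large} and \ref{lem:torsion}. For the second we may forget the action of $G$, and then it is a quasi-isomorphism by Propositions \ref{prop:model} and \ref{prop:tor}. This proves the theorem for $W = R$.

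For general $W$, the operator $U_\mu$ is given by \eqref{eq:U} with $(x\mu)^{-1}$ also applied to the factor $W$. The $G_0 \times G$-equivariant isomorphism
$$
  \cInd_J^G (W \otimes_R \Bcal) \simto W \otimes_R \cInd_J^G \Bcal, \qquad [g, w \otimes \xi] \longmapsto gw \otimes [g, \xi],
$$
carries it to $1 \otimes U_\mu$, and the natural map is $1 \otimes \varphi$. It remains to tensor the quasi-isomorphism above with the flat module $W$.
\end{proof}

\section{$S$-arithmetic cohomology}\label{sec:global}

We return to the setting of Theorem \ref{thm:global}, with $R = \C$ and $\Sigma = \emptyset$. Since Theorem \ref{thm:local} allows any $J$, we can choose one for which $\Bcal$ is finite-dimensional. This avoids overconvergent cohomology and changes of level.

\subsection{The local data}

Write $\omega_v = \cInd_{\Mcal_v}^{M_v} \sigma_v$, and put $\Mcal = \prod_v \Mcal_v$ and $\sigma = \bigotimes_v \sigma_v$, so that $V = \cInd_\Mcal^M \sigma$. The group $\Mcal_v$ contains the centre of $M_v$, because $\omega_v$ has a central character. Let $M_{0,v} \subseteq \Mcal_v$ be the subgroup on which all rational characters of $M_v$ have absolute value $1$, and put $M_0 = \prod_v M_{0,v}$. This group is open and normal in $\Mcal$, and $\Lambda = \Mcal/M_0$ is free abelian of finite rank. It is compact, since it is compact modulo the centre and meets the centre in a compact group.

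\begin{lemma}\label{lem:J}
There is a compact open subgroup $J = \Nb_0 M_0 N_0$ with this $M_0$ such that $\sigma|_{M_0}$ extends to a representation of $J$ trivial on $\Nb_0$ and $N_0$.
\end{lemma}
\begin{proof}
We may treat each $v$ separately. Take a faithful algebraic representation of $G$, choose an $M_0$-stable lattice in each weight space of $\lambda_v$, and let $L$ be their sum. The compact open subgroup $K = G \cap (1 + \ell_v^k \End L)$ is normalised by $M_0$. For $k$ large, $K \subseteq \Nb M N$, and $K \cap M$ lies in the kernel of $\sigma|_{M_0}$.

The elements of $\Nb$, $M$ and $N$ are respectively block lower unipotent, block diagonal and block upper unipotent. By Gaussian elimination, the unique factorisation of this shape of a matrix congruent to $1$ modulo $\ell_v^k$ has all its factors congruent to $1$. So $K = (K \cap \Nb)(K \cap M)(K \cap N)$. Take $J = M_0 K$, and let $K$ act trivially on $\sigma$.
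\end{proof}

Fix any $J$ as in the lemma. The functions $j \mapsto j^{-1} u$, for $u \in \sigma$, are exactly the elements of $\Acal$ that are constant on $\Nb_0$. They form a large submodule isomorphic to $\sigma$, on which $\psi_\mu$ acts as $\mu^{-1}$. Theorem \ref{thm:local} therefore gives a resolution
\begin{equation}\label{eq:resolution}
  \Pi_\bullet = Q_\bullet \otimes_\Hcal \cInd_J^G \sigma \longrightarrow \Ind_P^G V
\end{equation}
by direct sums of copies of $\cInd_J^G \sigma$. For a smooth representation $\pi$ of $G$, the algebra $\Hcal$ acts on $\Hom_G(\cInd_J^G \sigma, \pi) = \Hom_J(\sigma, \pi)$. By \eqref{eq:U}, this action is
\begin{equation}\label{eq:U on Hom}
  U_\mu \phi = \delta_P(\mu) \, e_{\Nb_0} \circ \mu \phi \mu^{-1},
\end{equation}
where $e_B$ denotes averaging over a compact group $B$.

\begin{lemma}\label{lem:jacquet}
The projection $\pi \to \pi_{\Nb}$ induces an isomorphism of $\Lambda$-modules
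$$
  \Hom_J(\sigma, \pi)[U_a^{-1}] \simto \Hom_{M_0}(\sigma, \pi_{\Nb} \otimes \delta_P) .
$$
In particular, the $\Lambda$-invariants of the left side are $\Hom_M(V \otimes \delta_P^{-1}, \pi_{\Nb})$.
\end{lemma}
\begin{proof}
The group $\Lambda$ acts on the right side by conjugation, and the map is equivariant by \eqref{eq:U on Hom}.

Suppose that $\phi \in \Hom_J(\sigma,\pi)$ maps to zero. The groups $B_k = a^{-k} \Nb_0 a^k$ increase and exhaust $\Nb$, and $\sigma$ is finite-dimensional, so $e_{B_k} \phi = 0$ for large $k$. Then $U_a^k \phi = \delta_P(a)^k a^k e_{B_k} \phi \, a^{-k} = 0$. This proves injectivity.

Given $z$ on the right side, lift it to an $M_0$-equivariant map $\phi_0 \colon \sigma \to \pi$. For large $k$, the group $a^{-k} N_0 a^k$ fixes the image of $\phi_0$ pointwise, so $\phi_1 = a^k \phi_0 a^{-k}$ is $P_0$-equivariant. Its average under conjugation by $J = \Nb_0 P_0$ is $e_{\Nb_0} \phi_1$. This lies in $\Hom_J(\sigma,\pi)$ and maps to $\delta_P(a)^{-k} U_a^k z$, which proves surjectivity.

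The last assertion is Frobenius reciprocity for $V = \cInd_\Mcal^M \sigma$.
\end{proof}

\begin{lemma}\label{lem:ext}
If $D$ is a finite-dimensional $\Hcal$-module, then $\Ext^*_\Hcal(\C(1), D) = H^*(\Lambda, D[U_a^{-1}])$. This space is finite-dimensional, and it is non-zero if and only if $D[U_a^{-1}]^\Lambda \neq 0$.
\end{lemma}
\begin{proof}
The module $D$ is the direct sum of $D[U_a^{-1}]$ and a submodule on which $U_a$ is nilpotent. The latter contributes nothing to Ext, as $1 - U_a$ is invertible on it. The equality follows by flat base change along $\Hcal \to \C[\Lambda]$, and finiteness follows because $\Lambda \simeq \Z^r$.

Now decompose $D[U_a^{-1}]$ into generalised eigenspaces for $\Lambda$. That of a non-trivial character has no cohomology, since some $1 - U_\mu$ is invertible on it. That of the trivial character, if non-zero, has non-zero invariants.
\end{proof}

\subsection{Differential forms}

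Put $\Gamma = \Gbf(F)$ and $Y = \Gbf(\A_F^{S,\infty}) / K^S$. The $S$-arithmetic cohomology of a $\C[\Gamma]$-module $D$ is
$$
  H^*(K^S, D) = \Ext^*_{\C[\Gamma]}(\C[Y], D) .
$$
By Shapiro's lemma, this is the sum of the cohomologies of the finitely many $S$-arithmetic groups that stabilise representatives of $\Gamma \backslash Y$, as in \cite[\S 5.1]{Tar}. The Hecke algebra $\Tbb$ of $(\Gbf(\A_F^{S,\infty}), K^S)$ acts on it through $\C[Y]$.

Let $K_\infty$ be a maximal compact subgroup of $G_\infty = \Gbf(F \otimes_\Q \R)$. Let $A_\infty$ be the identity component of the real points of the maximal $\Q$-split central torus of $\Res_{F/\Q} \Gbf$, and let $\gt = \Lie(G_\infty / A_\infty)$. The manifold $\Xcal = G_\infty / K_\infty A_\infty$ is contractible, and arithmetic subgroups of $\Gamma$ act properly discontinuously on it. Write $\Omega^\bullet(-)$ for smooth complex differential forms, and put
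$$
  \Omega^\bullet = \varinjlim_K \big( \Omega^\bullet(\Xcal \times Y \times G/K) \otimes W' \big)^\Gamma ,
$$
where $K$ runs over the compact open subgroups of $G$. This is the de Rham complex of the tower of arithmetic manifolds of level $K^S$. It is a bounded complex of smooth representations of $G$, with a commuting action of $\Tbb$.

\begin{proposition}\label{prop:de rham}
The total complex of $\Hom_\Hcal(Q_\bullet, \Hom_J(\sigma, \Omega^\bullet))$ computes the $\Tbb$-module $H^*(K^S, (W \otimes \Ind_P^G V)')$.
\end{proposition}
\begin{proof}
For a smooth representation $\Pi$ of $G$, put $E(\Pi) = \C[Y] \otimes W \otimes \Pi$. We must compute $\Ext^*_{\C[\Gamma]}(E(\Ind_P^G V), \C)$. Resolve the first argument by $E(\Pi_\bullet)$, using \eqref{eq:resolution}, and the second by $\Omega^\bullet(\Xcal)$. We claim that there are no higher Ext groups between the terms of these two resolutions.

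The module $E(\cInd_J^G \sigma)$ is a direct sum of finite-dimensional spaces $E_t$, indexed by $t \in Y \times G/J$ and permuted by $\Gamma$. Their stabilisers $\Gamma_t$ are arithmetic. By Shapiro's lemma, it suffices to show that $D = E_t' \otimes \Omega^j(\Xcal)$ has no higher $\Gamma_t$-cohomology. Choose a smooth function $\rho$ on $\Xcal$ whose $\Gamma_t$-translates form a locally finite partition of unity. Then $(d_\gamma)_\gamma \mapsto \sum_\gamma (\gamma\rho) d_\gamma$ is an equivariant retraction of the coinduced module $\mathrm{Map}(\Gamma_t, D)$ onto $D$. This proves the claim.

The cohomology is thus computed by $\Hom_\Gamma(E(\Pi_\bullet), \Omega^\bullet(\Xcal))$. Frobenius reciprocity along $\Gamma \to G$ identifies this double complex with
$$
  \Hom_G(\Pi_\bullet, \Omega^\bullet) = \Hom_\Hcal(Q_\bullet, \Hom_J(\sigma, \Omega^\bullet)) .
$$
Every step commutes with $\Tbb$.
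\end{proof}

\subsection{Automorphic representations}

We use two classical theorems on arithmetic groups, which are also the global inputs of \cite{Tar}.
\begin{enumerate}
  \item[(A)] For each compact open $K \subseteq G$, the complex $(\Omega^\bullet)^K$ has finite-dimensional cohomology \cite[\S 11]{BS}.
  \item[(B)] The inclusion in $\Omega^\bullet$ of the subcomplex of forms whose coefficients are automorphic forms, with the generalised infinitesimal character of $W$, is a quasi-isomorphism \cite[Theorem 18]{Fra}. This subcomplex has a decomposition $\Omega^\bullet_\cusp \oplus \Omega^\bullet_\Eis$, stable under $G$ and $\Tbb$ \cite[\S 1]{FS}, in which
  $$
    \Omega^\bullet_\cusp = \bigoplus_\pi \C^{m(\pi)} \otimes (\pi^{S\infty})^{K^S} \otimes \pi_S \otimes C^\bullet(\gt, K_\infty; \pi_\infty \otimes W') .
  $$
\end{enumerate}
Here $\pi = \pi_\infty \otimes \pi_S \otimes \pi^{S\infty}$ runs over the cuspidal automorphic representations that have the same $A_\infty$-character and infinitesimal character as $W$. The number $m(\pi)$ is the multiplicity of $\pi$ in the cusp forms, and $C^\bullet$ is the relative Lie algebra cochain complex. To say that $\pi_\infty$ is \emph{cohomological of weight $W$} means that it has these characters and that this complex has non-zero cohomology.

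By Proposition \ref{prop:de rham} and (B), there is a $\Tbb$-stable decomposition
$$
  H^*\big(K^S, (W \otimes \Ind_P^G V)'\big) = H^*_\cusp \oplus H^*_\Eis ,
$$
whose summands are obtained by replacing $\Omega^\bullet$ with $\Omega^\bullet_\cusp$ and $\Omega^\bullet_\Eis$. The following result completes the proof of Theorem \ref{thm:global}.

\begin{theorem}\label{thm:global precise}
The space $H^*(K^S, (W \otimes \Ind_P^G V)')$ is finite-dimensional. There is a $\Tbb$-equivariant isomorphism
$$
  H^n_\cusp \simeq \bigoplus_\pi \C^{m(\pi)} \otimes (\pi^{S\infty})^{K^S} \otimes H^n_\pi ,
$$
where
$$
  H^n_\pi = \bigoplus_{i=0}^n H^{n-i}(\gt, K_\infty; \pi_\infty \otimes W') \otimes \Ext^i_\Hcal\big(\C(1), \Hom_J(\sigma, \pi_S)\big) .
$$
The summand of $\pi$ is non-zero in some degree if and only if $\pi$ satisfies conditions (1)--(3) of Theorem \ref{thm:global}.
\end{theorem}
\begin{proof}
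Let $K$ be the kernel of $\sigma$ on $J$. As a complex of vector spaces, $\Hom_J(\sigma, \Omega^\bullet)$ is a direct summand of $\sigma' \otimes (\Omega^\bullet)^K$, so its cohomology is finite-dimensional by (A). Proposition \ref{prop:de rham} gives a spectral sequence
$$
  \Ext^i_\Hcal\big(\C(1), H^j(\Hom_J(\sigma, \Omega^\bullet))\big) \Longrightarrow H^{i+j}\big(K^S, (W \otimes \Ind_P^G V)'\big),
$$
and finiteness follows from Lemma \ref{lem:ext}.

Apply $\Hom_J(\sigma, -)$ to the formula in (B). The differential acts only on the last tensor factor, while $\Hcal$ and $\Tbb$ act only on the others. The last factor is a complex of vector spaces, so up to homotopy we may replace it by its cohomology. After this replacement, only finitely many summands are non-zero, by (A). Applying $\Hom_\Hcal(Q_\bullet, -)$ gives the formula for $H^n_\cusp$.

Finally, $\pi_S$ is admissible, so $\Hom_J(\sigma, \pi_S)$ is finite-dimensional. By Lemmas \ref{lem:jacquet} and \ref{lem:ext}, its Ext groups are not all zero if and only if $\Hom_M(V \otimes \delta_P^{-1}, (\pi_S)_{\Nb}) \neq 0$. Both representations here are tensor products over $S$, and each $\omega_v$ is irreducible, so this is condition (3). The other tensor factors are non-zero exactly under conditions (1) and (2).
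\end{proof}

\begin{remark}
Since \eqref{eq:resolution} is a projective resolution in the category of smooth representations, the Ext group in Theorem \ref{thm:global precise} equals $\Ext^i_G(\Ind_P^G V, \pi_S)$. It is therefore independent of $J$. The formula of \cite[\S 5.7]{Tar} is written with the group called $J_{0,s}$ there. The statements for homology follow by duality, as $H^n(K^S, D')$ is the dual of $H_n(K^S, D)$.
\end{remark}

\begin{thebibliography}{Mor99}

\bibitem[BS73]{BS}
A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem[BK98]{BK}
C.~J.~Bushnell and P.~C.~Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998), 582--634.

\bibitem[Cas95]{Cas}
W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

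\bibitem[Dat99]{Dat}
J.-F.~Dat, \emph{Types et inductions pour les repr\'esentations modulaires des groupes $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 1--38.

\bibitem[Fra98]{Fra}
J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 181--279.

\bibitem[FS98]{FS}
J.~Franke and J.~Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. \textbf{311} (1998), 765--790.

\bibitem[HV12]{HV}
G.~Henniart and M.-F.~Vign\'eras, \emph{Comparison of compact induction with parabolic induction}, Pacific J. Math. \textbf{260} (2012), 457--495.

\bibitem[Her11]{Her}
F.~Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$}, Invent. Math. \textbf{186} (2011), 373--434.

\bibitem[KS12]{KS}
J.~Kohlhaase and B.~Schraen, \emph{Homological vanishing theorems for locally analytic representations}, Math. Ann. \textbf{353} (2012), 219--258.

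\bibitem[Mor99]{Mor}
L.~Morris, \emph{Level zero $G$-types}, Compositio Math. \textbf{118} (1999), 135--157.

\bibitem[SW25]{SW}
M.~Strauch and Z.~Wu, \emph{Bernstein--Zelevinsky duality for locally analytic principal series representations}, arXiv:2501.04850.

\bibitem[Tar22]{Tar}
G.~Tarrach, \emph{$S$-arithmetic (co)homology and $p$-adic automorphic forms}, arXiv:2207.04554.

\end{thebibliography}

\end{document}
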